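# Differential Holography of the Charge Density: Locating Nuclei Despite Multiple Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a weighted energy derivative turns a photoelectron hologram into the ideal hologram of the charge density around the emitter. The relation is exact in the first Born approximation, and we prove that all higher orders of scattering together become negligible at high wave number $K$. For a finite static cluster and any detector aperture, one transform then gives the nuclear charges with error $O(K^{-1}\ln^3K)$ and the nuclear positions with error $O(K^{-2}\ln^3K)$. No calculated scattering factors or fitted background are needed. It follows that exact intensities over an arbitrarily small range of energies and angles determine all the nuclei.

---

Gabor's holography [1] reaches atomic resolution when the reference wave comes from an atom inside the sample, as Szöke pointed out [2]. Barton showed how the angular distribution of core photoelectrons can be turned into an image of the emitter's neighbors [3]. Combining many energies was then found to weaken twin images and multiple-scattering (MS) artifacts [4].

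Photoelectron holography (PH) is element specific and needs no long-range order. Its difficulty is that electrons scatter strongly. The forward-scattering (FS) peak distorts the images, the scattering phase displaces them, and MS makes the hologram a nonlinear function of the structure.

Most direct algorithms display $|u|^2$, where

$$u(\mathbf r)=\int [W\chi](\mathbf k)\,e^{-ikr+i\mathbf k\cdot\mathbf r}\,d^3k ,\tag{1}$$

$\chi$ is the normalized hologram, and $W$ is a weight or operator. One may take $W=1$ [4] or divide by a calculated scattering factor [5]. Omori *et al.* [6] introduced differential PH, $W=\partial/\partial k$, which suppresses FS. They imaged Cu(001) with position errors of 0.1–0.6 Å. Later algorithms fit the hologram with calculated single-atom scattering patterns, using maximum entropy [7] or $L_1$ regularization [8], or work above 10 keV, where thousands of atoms have been imaged [9]. To our knowledge, none of these methods has an error bound that includes MS. Nor has it been shown that the hologram determines the atomic positions when MS is present.

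In this Letter we supply both results for an explicit scattering model. We use the operator

$$\mathcal D\chi=k\,\frac{\partial (k\chi)}{\partial k},$$

which converts the first-order hologram exactly into that of isotropic point scatterers. We then prove that MS enters the intensity at order $k^{-3}\ln^3k$, while the holographic fringes are of order $k^{-2}$. The results are analytical, and we report no measurements or simulations.

Several mathematical results are close to ours. The linearized problem is a Radon transform over confocal paraboloids, which Cormack and Palamodov inverted exactly from complete data [10]. For the nonlinear problem with an internal source, Rakesh and Sacks proved uniqueness from data that include the phase, assuming a small potential or a restricted angular dependence [11]. Singularities of a potential can be recovered from complex plane-wave scattering amplitudes [12]. Inversion from intensities has been achieved with known auxiliary scatterers [13] or with sources all around the sample [14]. Here there is one internal source, only intensities are known, and the potential is neither small nor bounded.

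The principle is as follows. We use Rydberg atomic units, so that the kinetic energy is $k^2$. The emitter is a point source at the origin, taken for now to be an $s$ wave. The potential $V$ is real, vanishes outside a shell $0<a\le|\mathbf y|\le R$, and satisfies

$$\nabla^2V=8\pi\rho,\qquad \rho=\sum_{j=1}^N Z_j\,\delta(\mathbf y-\mathbf r_j)-n(\mathbf y),\qquad |n|\le C\sum_j|\mathbf y-\mathbf r_j|^{-2}.\tag{2}$$

The nuclear charges $Z_j>0$, their positions $\mathbf r_j$ and the screening density $n$ are otherwise arbitrary. In particular, atoms may overlap or form FS chains. The region $|\mathbf y|<a$, which may be as small as we like, is represented by the source. Equation (2) implies

$$\int\rho=0,\qquad V(\mathbf y)=-2\int\frac{\rho(\mathbf z)\,d^3z}{|\mathbf y-\mathbf z|},$$

and hence $|V|\lesssim\sum_j|\mathbf y-\mathbf r_j|^{-1}$ and $|\nabla V|\lesssim\sum_j|\mathbf y-\mathbf r_j|^{-2}$. Throughout, $\lesssim$ means an inequality up to a constant independent of the wave number. We write $\langle\cdot\rangle$ for the average over all directions $\hat{\mathbf k}$, and $\ell=\ln k$.

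Let $G=e^{ik|\mathbf y|}/4\pi|\mathbf y|$, and let $\mathcal G$ denote convolution with $G$. The photoelectron wave solves $\psi=G-\mathcal GV\psi$ and behaves as $A(\mathbf k)G$ far from the cluster. The intensity is $I=|A|^2$, and $\chi=I-1$. The Born series is $A=1+A_1+A_2+\cdots$, with

$$\psi_0=G,\qquad \psi_{m+1}=-\mathcal GV\psi_m,\qquad A_{m+1}=-\int e^{-i\mathbf k\cdot\mathbf y}\,V\psi_m\,d^3y .\tag{3}$$

With $\gamma$ Euler's constant, define

$$F(s)=\int_0^s\frac{e^{it}-1}{t}\,dt=-\ln s-\gamma+\frac{i\pi}2-h(s),\qquad h(s)=\int_s^\infty\frac{e^{it}}t\,dt .\tag{4}$$

For a point $\mathbf z$, put $b=|\mathbf y-\mathbf z|$ and $\zeta=b-\hat{\mathbf k}\cdot(\mathbf y-\mathbf z)$. For $\mathbf z=0$ we write $\xi(\mathbf y)$ instead of $\zeta$. This is the parabolic coordinate of Coulomb scattering [15]. Since $|\nabla\zeta|^2=2\zeta/b$ and $\nabla^2\zeta=2/b$, we have $\nabla^2F(k\zeta)=2ik\,e^{ik\zeta}/b$. Green's identity gives

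$$B_{\mathbf z}[f]\equiv\int f\,\frac{e^{ik\zeta}}{4\pi b}\,d^3y=\frac1{8\pi ik}\int F(k\zeta)\,\nabla^2f\,d^3y .\tag{5}$$

Every $f$ used below is square integrable, has compact support, and has a Laplacian that is a finite measure. Green's identity extends to such $f$ by smoothing.

Because $A_1=-B_0[V]$, the first-order amplitude and hologram are

$$A_1=\frac ik\int\rho\,F(k\xi)\,d^3y,\qquad \chi_1=2\,\mathrm{Re}\,A_1=-\frac2k\int\rho\;\mathrm{Si}(k\xi)\,d^3y ,\tag{6}$$

where $\mathrm{Si}=\mathrm{Im}\,F$ is the sine integral. Therefore

$$\mathcal D\chi_1=-2\int\rho(\mathbf y)\,\sin\big(k|\mathbf y|-\mathbf k\cdot\mathbf y\big)\,d^3y .\tag{7}$$

Equation (7) holds at every energy and angle, with no plane-wave or small-atom approximation. Each nucleus produces fringes of amplitude $2Z_j$, whatever its distance or scattering angle. In the language of the Mott–Bethe relation, the derivative cancels the Rutherford denominator. It also cancels the decay of the reference wave. The derivative of Ref. [6] satisfies $k^2\partial_k\chi=\mathcal D\chi-k\chi$. Its last term leaves an FS peak of magnitude $\pi Z_j$ behind each nucleus, which $\mathcal D$ removes.

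To form an image, choose an open set of directions $\Omega$ and numbers $0<q_1<q_2$. Let $w(\mathbf q)\ge0$ be a smooth window of unit integral supported in $q_1<q<q_2$, $\hat{\mathbf q}\in\Omega$. We take Eq. (1) in the form

$$u_K(\mathbf r)=-i\int w(\mathbf k/K)\,[\mathcal D\chi]\;e^{-ikr+i\mathbf k\cdot\mathbf r}\,\frac{d^3k}{K^3}.\tag{8}$$

For rough data the derivative is moved onto the window by integration by parts.

In practice one measures $J=\alpha(k)\beta(\hat{\mathbf k})I$, with unknown positive instrumental factors. Ref. [6] fitted such a background with polynomials. In the spirit of logarithmic self-normalization [16], we instead use

$$\chi^\sharp(k,\hat{\mathbf k})=\operatorname*{mean}_{k',\,\hat{\mathbf k}'}\;\ln\frac{J(k,\hat{\mathbf k})\,J(k',\hat{\mathbf k}')}{J(k,\hat{\mathbf k}')\,J(k',\hat{\mathbf k})},\tag{9}$$

where the mean runs over $Kq_1<k'<Kq_2$ and $\hat{\mathbf k}'\in\Omega$. Both $\alpha$ and $\beta$ cancel exactly.

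The following statements concern the full intensity, with all orders of scattering.

**Theorem 1.** *For all sufficiently large $k$,*

$$\langle|\chi-\chi_1|\rangle\lesssim \ell^3/k^3 .\tag{10}$$

*Moreover, $|\chi|\lesssim\ell/k$ and $\langle|\chi|\rangle\lesssim\ell/k^2$.*

**Theorem 2.** *Form $u_K$ from either $\chi$ or $\chi^\sharp$. As $K\to\infty$, uniformly for $a/2\le r\le2R$,*

$$u_K(\mathbf r)=\sum_jZ_j\,\Phi\big(K(r_j-r),\,K(\mathbf r_j-\mathbf r)\big)+O(K^{-1}\ln^3K),\tag{11}$$

*where $\Phi(t,\mathbf x)=\int w(\mathbf q)\,e^{i(qt-\mathbf q\cdot\mathbf x)}d^3q$. This function obeys $\Phi(0,0)=1$ and $|\Phi|\lesssim(1+|t|+|\mathbf x|)^{-1}$. Thus $u_K\to Z_j$ at each nucleus and $u_K\to0$ elsewhere. In a fixed small ball around $\mathbf r_j$, every point at which $|u_K|$ is largest lies within $O(K^{-2}\ln^3K)$ of $\mathbf r_j$.*

**Theorem 3.** *Suppose the intensities of two clusters agree, up to a factor $\alpha(k)\beta(\hat{\mathbf k})$, on some nonempty open set of energies and directions. Then the clusters have the same nuclear positions and charges.*

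We prove Theorem 1 in four steps. The first disposes of third and higher orders. Let $v=|V|^{1/2}$, and let $\|\cdot\|$ be the $L^2$ norm or the corresponding operator norm. Then

$$\|v\mathcal Gv\|\lesssim\ell/k .\tag{12}$$

The argument is the standard one of Agmon and Hörmander [17], which we give because $V$ is unbounded. Split the Fourier multiplier $(p^2-k^2-i0)^{-1}$ of $\mathcal G$ into seven pieces by a smooth partition of unity in $\mathbf p/k$. One piece vanishes near the sphere $p=k$ and is $\lesssim1/(kp)$. Kato's operator inequality $|\mathbf y-\mathbf r_j|^{-1}\le(\pi/2)\,p$ [18] bounds its contribution to Eq. (12) by $C/k$.

On each of the other six pieces, $p\le2k$ and one Cartesian component, say $p_1$, has $|p_1|\ge k/2$. For fixed $\mathbf p_\perp$ the kernel in $y_1$ is $\lesssim1/k$. Indeed, if $\mu^2=k^2-p_\perp^2\ge k^2/16$, the kernel is $ie^{i\mu|y_1|}/2\mu$ convolved with a function of bounded $L^1$ norm. Otherwise the multiplier is $O(k^{-2})$ on a set of length $O(k)$. The piece therefore maps $L^1(dy_1;L^2(d^2y_\perp))$ to $L^\infty(dy_1;L^2(d^2y_\perp))$ with norm $\lesssim1/k$.

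A function $g$ with $p_\perp\le2k$ satisfies $\sup|g|^2\lesssim k^2\int|g|^2d^2y_\perp$ in each plane of constant $y_1$. Splitting the plane at distance $1/k$ from the projection of $\mathbf r_j$ gives

$$\int\frac{|g|^2\,d^2y_\perp}{|\mathbf y-\mathbf r_j|}\lesssim\min\!\Big(k,\frac1{|y_1-r_{j1}|}\Big)\int|g|^2\,d^2y_\perp .$$

Integration over $|y_1|\le R$ shows that $v$ maps such functions from $L^\infty L^2$ to $L^2$ with norm $\lesssim\ell^{1/2}$. This bound and its adjoint prove Eq. (12).

Since $\mathrm{Im}\,G(\mathbf y)=(k/4\pi)\langle e^{i\mathbf k\cdot\mathbf y}\rangle$, Eq. (12) also gives

$$\Big\langle\Big|\int e^{-i\mathbf k\cdot\mathbf y}\,Vg\,d^3y\Big|^2\Big\rangle=\frac{4\pi}k\,\mathrm{Im}\,(Vg,\mathcal GVg)\lesssim\frac{\ell}{k^2}\,\|vg\|^2 .\tag{13}$$

By Eq. (12), $\|v\psi_m\|\lesssim(C\ell/k)^m$. The Born series therefore converges for large $k$, and $\langle|A_m|^2\rangle^{1/2}\lesssim\ell^{1/2}k^{-1}(C\ell/k)^{m-1}$. Expanding $|A|^2$ and using the Schwarz inequality,

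$$\chi-\chi_1=|A_1|^2+2\,\mathrm{Re}\,A_2+O_1(\ell^3/k^3),\tag{14}$$

where $O_1$ denotes a bound on the angular mean of the modulus. Also $|A_1|\lesssim\ell/k$ by Eq. (6), and $|A_{m+1}|\le\|v\|\,\|v\psi_m\|$. Hence $|\chi|\lesssim\ell/k$.

The two terms displayed in Eq. (14) are each as large as the fringes. We must show that they cancel.

The second step evaluates $|A_1|^2$. The function $\ln\zeta$ is harmonic off the ray $\mathbf y=\mathbf z+t\hat{\mathbf k}$, $t\ge0$. Near the ray it behaves as twice the logarithm of the distance to it, so $\nabla^2\ln\zeta$ is $4\pi$ times the line measure on the ray. For $f$ vanishing near $\mathbf z$, and for almost every $\hat{\mathbf k}$, Eqs. (4) and (5) give

$$B_{\mathbf z}[f]=\frac i{2k}\int_0^\infty f(\mathbf z+t\hat{\mathbf k})\,dt+\frac i{8\pi k}\int h(k\zeta)\,\nabla^2f\,d^3y .\tag{15}$$

As $\hat{\mathbf k}$ ranges over the sphere, $\zeta$ is uniformly distributed on $[0,2b]$. We have $|h(s)|\le2/s$, and $|h(s)|\lesssim1+|\ln s|$ for $s<1$. Thus, for $b\le2R$,

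$$\langle|h(k\zeta)|\rangle\lesssim\frac{\ell}{kb},\qquad\langle|h(k\zeta)|^2\rangle\lesssim\frac1{kb}.\tag{16}$$

In particular $A_1=i(\varphi-H)/k$, where

$$\varphi=-\int\rho\ln\xi\,d^3y=-\frac12\int_0^\infty V(t\hat{\mathbf k})\,dt,\qquad H=\int\rho\,h(k\xi)\,d^3y .$$

The real quantity $\varphi/k$ is the eikonal phase [19]. Equation (16) gives $\langle|H|\rangle\lesssim\ell/k$ and $\langle|H|^2\rangle\lesssim1/k$. The first of these implies $\langle|\chi_1|\rangle\lesssim\ell/k^2$.

For each $\mathbf y$, $|\ln\xi|\lesssim\ell$ outside the cone of directions $\xi<1/k$, and that cone contributes $O(\ell^2/k)$ to $\langle\ln^2\xi\rangle$. Applying the Schwarz inequality on the cone and integrating over $|\rho|$ gives $\langle|\varphi H|\rangle\lesssim\ell^2/k$. Therefore

$$|A_1|^2=\varphi^2/k^2+O_1(\ell^2/k^3).\tag{17}$$

The third step finds $\psi_1$ inside the cluster, using the spheroidal variables of the Coulomb Green function [15]. Put

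$$d=|\mathbf y|,\qquad\sigma=|\mathbf z|+b,\qquad\varepsilon=\sigma-d .$$

For any function $\Psi(\sigma)$, differentiation with respect to $\mathbf z$ gives $\nabla_{\mathbf z}^2\Psi=[(\sigma^2-d^2)\Psi']'/(|\mathbf z|\,b)$. Choose

$$\Psi=\frac{e^{ikd}\,[F(k\varepsilon)+\ln(\sigma+d)]+e^{-ikd}\,h(k(\sigma+d))}{2ikd}.$$

Then $(\sigma^2-d^2)\Psi'=(e^{ik\sigma}-e^{ikd})/ik$, so $\nabla^2_{\mathbf z}\Psi=e^{ik\sigma}/(|\mathbf z|\,b)$. Green's identity yields $\psi_1=-(2\pi)^{-1}\int\rho\,\Psi\,d^3z$. In the shell $\sigma+d\ge2a$, so the $h$ term in the numerator is $O(1/k)$ and

$$\psi_1(\mathbf y)=\frac ik\,G(\mathbf y)\int\rho(\mathbf z)\,[F(k\varepsilon)+\ln(\sigma+d)]\,d^3z+O(k^{-2}).\tag{18}$$

By Eq. (13), the remainder contributes $O_1(\ell^{1/2}/k^3)$ to $A_2$.

The fourth step evaluates $A_2$. Let $0\le\eta(s)\le1$ be smooth, equal to 1 for $s\le1/2$ and to 0 for $s\ge1$. Write $F=P+e^{is}Q$, with

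$$P=-\ln s-\gamma+i\pi/2-\eta h,\qquad Q=-(1-\eta)\,e^{-is}h .$$

Both functions are smooth for $s\ge0$. We have $|P^{(m)}|\lesssim(1+s)^{-m}$ for $m\ge1$. The representation $e^{-is}h=i\int_0^\infty e^{-t}(s+it)^{-1}dt$ gives $|Q^{(m)}|\lesssim(1+s)^{-1-m}$ for $m\ge0$. Substituting Eq. (18) in Eq. (3),

$$A_2=-\frac ik\int\rho(\mathbf z)\Big\{B_0[Vf_P]+e^{ik\xi(\mathbf z)}B_{\mathbf z}[Vf_Q]\Big\}\,d^3z+O_1(\ell^{1/2}/k^3),\tag{19}$$

where $f_P=P(k\varepsilon)+\ln(\sigma+d)$ and $f_Q=(b/d)\,Q(k\varepsilon)$. Neither function depends on $\hat{\mathbf k}$.

From now on derivatives refer to $\mathbf y$, and all bounds are uniform for $\mathbf y,\mathbf z$ in the shell. Direct calculation gives $0\le\varepsilon\le2b$ and

$$|\nabla\varepsilon|^2=\frac{\varepsilon(|\mathbf z|+d-b)}{bd}\lesssim\frac\varepsilon b,\qquad|\nabla^2\varepsilon|=\Big|\frac2b-\frac2d\Big|\lesssim\frac1b .$$

Set $\lambda^2=b(\varepsilon+1/k)$. On the support of $f_Q$ we have $b\ge1/(4k)$ and $\lambda\lesssim b$. The chain rule then gives

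$$\begin{aligned}|f_P|&\lesssim\ell,&|\nabla f_P|&\lesssim1/\lambda,&|\nabla^2f_P|&\lesssim1/\lambda^2,\\ |f_Q|&\lesssim b^2/(k\lambda^2)\le b,\quad&|\nabla f_Q|&\lesssim b/\lambda,\quad&|\nabla^2f_Q|&\lesssim b/\lambda^2 .\end{aligned}\tag{20}$$

These bounds are used together with

$$\int\Big(\frac{|V|}{\lambda^2}+\frac{|\nabla V|}{\lambda}\Big)d^3y\lesssim\ell^2 .\tag{21}$$

To prove Eq. (21), first consider $b<1/k$ and use $\lambda^2\ge b/k$. By the rearrangement inequality the resulting integrals are largest when the nucleus is at $\mathbf z$, and they are then $O(1)$.

For $b\ge1/k$, let $\tau$ be the distance from $\mathbf y$ to the line through $0$ and $\mathbf z$, and let $\vartheta$ be the angle between $\mathbf y-\mathbf z$ and $\mathbf z$. Then $\varepsilon=2|\mathbf z|b(1-\cos\vartheta)/(\sigma+d)$. Hence $b\varepsilon\gtrsim\tau^2$ and $\lambda^2\gtrsim\tau^2+k^{-2}$. Integrating parallel to the line bounds $|\mathbf y-\mathbf r_j|^{-1}$ by $C\ln(C/\tau_j)$ and $|\mathbf y-\mathbf r_j|^{-2}$ by $\pi/\tau_j$, where $\tau_j$ is the transverse distance from $\mathbf r_j$. The remaining plane integrals are largest when $\mathbf r_j$ lies on the line. They are then $O(\ell^2)$ and $O(\ell)$, respectively. This proves Eq. (21), including the case of collinear atoms.

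The product rule and Eqs. (20) and (21) now give

$$\int|\nabla^2(Vf_P)|\,d^3y\lesssim\ell^2,\qquad\int\frac{|\nabla^2(Vf_Q)|}{b}\,d^3y\lesssim\ell^2,\qquad\int\frac{|Vf_Q|}{b^2}\,d^3y\lesssim\frac{\ell^2}k .$$

We insert these in Eqs. (15) and (16), noting that $\langle\int_0^\infty|f(\mathbf z+t\hat{\mathbf k})|\,dt\rangle=\int|f|\,d^3y/4\pi b^2$. The result is that $B_{\mathbf z}[Vf_Q]=O_1(\ell^3/k^2)$, and that $B_0[Vf_P]$ equals its ray term in Eq. (15) to the same accuracy.

In that ray term,

$$f_P=\ln\frac{\sigma+d}{\sigma-d}-(\eta h)(k\varepsilon)+\text{const}.$$

The constant drops out of Eq. (19) because $\int\rho=0$. For the middle term, treating $s\ge k^{-8}$ and $s<k^{-8}$ separately gives $|\eta h|\lesssim\ell/(1+s)+k^{-1}s^{-1/4}$. We have $(1+k\varepsilon)^{-1}\lesssim1/(k\lambda^2)$ and $\varepsilon\gtrsim\tau^2$. Equation (21) and the Schwarz inequality then give $\int|V\eta h|\,d^3y\lesssim\ell^3/k$. This term therefore contributes $O_1(\ell^3/k^3)$ to $A_2$.

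The logarithm is the potential of a uniformly charged segment, $\int_0^d dt'/|\mathbf z-t'\hat{\mathbf y}|$. Its integral against $\rho$ is $-\frac12\int_0^dV(t'\hat{\mathbf y})\,dt'$. Hence

$$A_2=-\frac1{4k^2}\int_0^\infty\! dt\,V(t\hat{\mathbf k})\int_0^t\! dt'\,V(t'\hat{\mathbf k})+O_1(\ell^3/k^3)=-\frac{\varphi^2}{2k^2}+O_1(\ell^3/k^3).\tag{22}$$

Equations (17) and (22) cancel in Eq. (14), which completes the proof of Theorem 1. Physically, the leading effect of MS is the phase factor $e^{i\varphi/k}$, which the intensity does not register.

We turn to Theorem 2, now with $\ell=\ln K$. Integration by parts in the polar angle about $\mathbf x$ gives $|\Phi|\lesssim1/|\mathbf x|$. When $|t|\ge2|\mathbf x|$, integration by parts in $q$ gives $|\Phi|\lesssim1/|t|$. Together these give the stated decay. By Eq. (7), the image of $\chi_1$ is exactly

$$\int\rho(\mathbf y)\Big[\Phi\big(K(|\mathbf y|-r),K(\mathbf y-\mathbf r)\big)-\Phi\big(-K(|\mathbf y|+r),-K(\mathbf y+\mathbf r)\big)\Big]d^3y .\tag{23}$$

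The second term is the twin image. It is $O(1/K)$ because $|\mathbf y|\ge a$. In the first term, the screening charge contributes at most $C\int|n|(1+K|\mathbf y-\mathbf r|)^{-1}d^3y\lesssim\ell/K$. The nuclei give the sum in Eq. (11).

One integration by parts in $k$ shows that any change $\delta\chi$ of the hologram changes the image by

$$|\delta u_K|\lesssim K^2\sup_k\,\langle|\delta\chi|\rangle ,\tag{24}$$

where only the measured range of energies and directions counts. Taking $\delta\chi=\chi-\chi_1$ and using Theorem 1 proves Eq. (11) for $\chi$. Equation (24) also bounds the effect of measurement errors.

For $\chi^\sharp$, Theorem 1 gives $\ln I=\chi+O_1(\ell^2/K^3)$. Hence, in the measured range,

$$\chi^\sharp=\chi+c_1(k)+c_2(\hat{\mathbf k})+O_1(\ell^2/K^3),\qquad c_1=O(\ell/K^2),\quad c_2=O_1(\ell/K^2).$$

Since $\mathcal Dc_2=kc_2$, the image of $c_2$ is $O(\ell/K)$. Since $c_1$ is isotropic, the angular integration gains a factor $1/(Kr)$ over Eq. (24), and its image is also $O(\ell/K)$. Thus Eq. (11) holds for $\chi^\sharp$.

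To locate the peak, write $\mathbf r=\mathbf r_j+\mathbf x/K$. At a maximum $|u_K|\ge|u_K(\mathbf r_j)|=Z_j+o(1)$, so the decay of $\Phi$ keeps $\mathbf x$ bounded. For bounded $\mathbf x$,

$$u_K=Z_j\,\phi_j(\mathbf x)+O(\ell^3/K),\qquad\phi_j(\mathbf x)=\int w(\mathbf q)\,e^{i(\mathbf q-q\hat{\mathbf r}_j)\cdot\mathbf x}\,d^3q .$$

The gradient of the error with respect to $\mathbf x$ is also $O(\ell^3/K)$. This is because differentiating Eq. (8) only multiplies $w$ by the smooth factor $i(\mathbf q-q\hat{\mathbf r})$, after which the same estimates apply.

The map $\mathbf q\mapsto\mathbf q-q\hat{\mathbf r}_j$ has Jacobian $1-\hat{\mathbf q}\cdot\hat{\mathbf r}_j$, which is nonzero almost everywhere. So $\phi_j$ is the Fourier transform of a probability density. It follows that $|\phi_j|<1$ for $\mathbf x\ne0$, and that $|\phi_j|^2$ has a nondegenerate maximum at $0$. The maximizing $\mathbf x$ therefore tends to $0$. Setting the gradient of $|u_K|^2$ to zero then gives $|\mathbf x|\lesssim\ell^3/K$. This proves Theorem 2.

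For Theorem 3, note that $v\mathcal Gv$ is a Hilbert–Schmidt operator that is entire in $k$, with norm less than 1 for large real $k$. By the analytic Fredholm theorem, $A$ is meromorphic in $k$, with poles that do not depend on $\hat{\mathbf k}$. It is also analytic in $\hat{\mathbf k}$. The same holds for $I=A(k,\hat{\mathbf k})\overline{A(\bar k,\hat{\mathbf k})}$.

By hypothesis, the two clusters have the same ratio of four intensities in Eq. (9) on an open set. After clearing denominators this is an analytic identity, so it extends to all large energies and all directions. The clusters then have the same $\chi^\sharp$, and hence the same $u_K$, for every large $K$. Letting $K\to\infty$ in Eq. (11) identifies their nuclei and charges.

Actual photoelectron sources are not $s$ waves, but the argument extends to them. Let the direct wave be a finite sum of outgoing partial waves with a known, energy-independent far-field amplitude $S(\hat{\mathbf k})$. Then $\psi_0=cG$, where $c=S(\hat{\mathbf y})+O(1/k)$ is a polynomial in $1/k$ whose coefficients are smooth in the shell. In Eqs. (6) and (18), $\rho$ is replaced by $\nabla^2(cV)/8\pi$. This has the form (2), with complex charges $Z_jc(\mathbf r_j)$, so all the estimates persist. Equations (17) and (22) acquire factors $|S|^2$ and $S$, and they cancel in $|A_1|^2+2\,\mathrm{Re}\,\bar SA_2$.

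For an incoherent sum of such sources $S_\nu$, define

$$\Gamma(\hat{\mathbf k},\hat{\mathbf r})=\sum_\nu\overline{S_\nu(\hat{\mathbf k})}\,S_\nu(\hat{\mathbf r}),\qquad I_0(\hat{\mathbf k})=\Gamma(\hat{\mathbf k},\hat{\mathbf k}),\qquad\chi=(I-I_0)/I_0 .$$

Choose $\Omega$ so that $I_0$ is bounded below on it. Up to a uniform error $O(\ell/k)$, the $j$th nucleus then contributes $-2Z_j\,\mathrm{Im}[\Gamma(\hat{\mathbf k},\hat{\mathbf r}_j)e^{ik\xi(\mathbf r_j)}]/I_0$ to $\mathcal D\chi_1$. We multiply the window by $I_0\,\overline{\Gamma(\hat{\mathbf k},\hat{\mathbf r})}/\int w|\Gamma|^2d^3q$. At each peak this replaces $w$ by the normalized nonnegative window $w|\Gamma|^2$, and the variation of the factor across the peak changes the image by $O(1/K)$. Theorems 2 and 3 therefore hold for every nucleus that the direct wave illuminates, that is, with $I_0(\hat{\mathbf r}_j)>0$.

Finally, we compare these results with existing methods. The peak shifts in Ref. [6] were attributed to the scattering phase and the inner potential. Both effects are contained in $V$, and Theorem 2 shows that the shifts fall almost as $K^{-2}$, faster than the wavelength. It also shows that peak heights measure nuclear charge, and that forward, side and back scatterers are all imaged. Since $\langle|k\chi|\rangle\lesssim\ell/k$, the same guarantee holds for the derivative of Ref. [6] when it is weighted by $k^2$ and the image is not multiplied by $r$. Near-node holography [20] needs a special geometry, and pattern fitting [7,8] needs calculated atomic scattering. Equation (8) needs neither.

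The results also have limits. Theorems 1 and 2 are asymptotic. Their constants, which we have not evaluated, grow with the charges and the size of the cluster. They give no numerical guarantee for the Cu data of Ref. [6] at 77–330 eV, and we do not claim better images than Refs. [7–9] on existing data. Theorem 3 does apply at such energies, but it rests on analytic continuation and gives no stability there. The model is nonrelativistic and omits inelastic scattering and vibrations, which damp the fringes at large $k$.

In summary, the operator $k\,\partial_k\,k$ turns the first-order photoelectron hologram exactly into a hologram of the charge density. For static clusters, all higher orders of scattering are smaller than the fringes by a factor $O(k^{-1}\ln^3k)$. Uncalibrated intensities from any aperture therefore yield the nuclear charges and positions, with errors $O(K^{-1}\ln^3K)$ and $O(K^{-2}\ln^3K)$, and any open patch of an exact hologram determines them uniquely.

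---

[1] D. Gabor, Nature **161**, 777 (1948).

[2] A. Szöke, AIP Conf. Proc. **147**, 361 (1986).

[3] J. J. Barton, Phys. Rev. Lett. **61**, 1356 (1988).

[4] J. J. Barton, Phys. Rev. Lett. **67**, 3106 (1991); S. Y. Tong, H. Li, and H. Huang, *ibid.* **67**, 3102 (1991).

[5] B. P. Tonner, Z.-L. Han, G. R. Harp, and D. K. Saldin, Phys. Rev. B **43**, 14423 (1991).

[6] S. Omori *et al.*, Phys. Rev. Lett. **88**, 055504 (2002); arXiv:cond-mat/0307681.

[7] T. Matsushita, A. Agui, and A. Yoshigoe, Europhys. Lett. **65**, 207 (2004); T. Matsushita, A. Yoshigoe, and A. Agui, *ibid.* **71**, 597 (2005).

[8] T. Matsushita, e-J. Surf. Sci. Nanotech. **14**, 158 (2016).

[9] T. Lühr *et al.*, Nano Lett. **16**, 3195 (2016).

[10] A. M. Cormack, Proc. Am. Math. Soc. **99**, 305 (1987); V. P. Palamodov, arXiv:1407.8473, and references therein.

[11] Rakesh and P. Sacks, arXiv:1012.3673.

[12] L. Päivärinta and E. Somersalo, SIAM J. Math. Anal. **22**, 480 (1991); C. J. Meroño, arXiv:1801.04578.

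[13] R. G. Novikov, arXiv:1412.5006.

[14] M. V. Klibanov and V. G. Romanov, arXiv:1412.8210.

[15] W. Gordon, Z. Phys. **48**, 180 (1928); L. Hostler, J. Math. Phys. **5**, 591 (1964).

[16] D.-A. Luh, T. Miller, and T.-C. Chiang, Phys. Rev. Lett. **81**, 4160 (1998).

[17] S. Agmon and L. Hörmander, J. Anal. Math. **30**, 1 (1976).

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. V, Sec. 5.

[19] R. J. Glauber, in *Lectures in Theoretical Physics*, Vol. 1 (Interscience, 1959), p. 315.

[20] J. Wider *et al.*, Phys. Rev. Lett. **86**, 2337 (2001).
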